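\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Map}{\operatorname{Map}_*}

\begin{document}

\title[Gottlieb groups of finite complexes]{Gottlieb groups of finite complexes need not be finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55Q05; Secondary 55Q15, 55P91}
\keywords{Gottlieb group, evaluation subgroup, Whitehead product, finitely presented module}

\begin{abstract}
We exhibit a five-dimensional CW complex with fifteen cells, infinitely many of whose Gottlieb groups are not finitely generated. Finite complexes with a non-finitely generated $n$-th Gottlieb group are obtained for all $n\geq 7$ outside an explicit set of density zero. The proof rests on an equivariant construction which turns the invariant vectors of a finitely presented module into Gottlieb elements.
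\end{abstract}

\maketitle

\section*{Introduction}

Evaluation subgroups arise in the study of transformation groups, of fibrations and of fixed points. A class $x\in\pi_n(X)$ is a \emph{Gottlieb element} if the map $(x,\id)\colon S^n\vee X\to X$ extends over $S^n\times X$. These classes form an abelian group $G_n(X)$, the image in $\pi_n(X)$ of the $n$-th homotopy group of the space of self-equivalences of $X$ \cite{Gottlieb65,Gottlieb69}. For instance, the orbit map of any group action on $X$, and the boundary homomorphism of any fibration with fibre $X$, take their values in $G_*(X)$. If $X$ is aspherical, then $G_1(X)$ is the centre of $\pi_1(X)$.

The homotopy groups of a finite complex are finitely generated when its fundamental group is finite, but not in general, as $S^1\vee S^2$ shows. The Gottlieb groups tend to be far smaller. They are fixed by the fundamental group, which already excludes every non-zero class in the higher homotopy of $S^1\vee S^2$. A finite complex of non-zero Euler characteristic has $G_1=0$ \cite{Gottlieb65}. The total rank of the Gottlieb groups of a simply connected finite complex is at most its Lusternik--Schnirelmann category \cite{FH}, although its rational homotopy may grow exponentially.

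This leads to the question whether the Gottlieb groups of a finite complex are always finitely generated. It has been considered mostly in degree one. J.~Oprea and J.~Strom \cite{OS} showed that every finitely generated abelian group occurs as $G_1$ of a compact manifold. For aspherical manifolds the question becomes the problem of the finite generation of the centre, which is recorded in \cite{HLLR}. To our knowledge, no finite complex with a non-finitely generated Gottlieb group was known, in any degree.

We answer the question in the negative. There is a complex $X$ of dimension five, with fifteen cells and with fundamental group $F_2\times F_2$, such that $G_8(X)$ contains an infinite elementary abelian $2$-group and $G_{4p-2}(X)$ contains an infinite elementary abelian $p$-group for every odd prime $p$. Variants of $X$ give counterexamples in every degree $n\geq 7$, with the possible exception of $12$, $13$, $14$ and the numbers $2^e-2$ and $2^e-1$ with $e\geq 5$. We do not decide these exceptional degrees, nor the degrees $n\leq 6$. In particular, the question about $G_1$ is not settled here.

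The example has an algebraic and a homotopical ingredient. The first is a finitely presented module with infinitely many independent invariant vectors. It is modelled on triangular matrices, in the spirit of H.~Abels's finitely presented group with infinitely generated centre \cite{Abels}; the use of products of free groups as a source of such pathologies goes back to J.~Stallings's example \cite{Stallings}. Invariance alone is much weaker than the Gottlieb property, so we compose the invariant classes with an unstable homotopy class which annihilates the remaining obstructions. This second ingredient is an equivariant form of the known description of the Gottlieb elements of a suspension by the vanishing of a generalized Whitehead product \cite{Arkowitz,AM}.

\subsection*{Organization of the paper}
Spaces are compactly generated, cones and suspensions are reduced, and $\Map(\,\cdot\,,\,\cdot\,)$ is the space of pointed maps. We write $P^{m+1}(q)=S^m\cup_q e^{m+1}$ for the Moore space. If $q$ is odd or divisible by $4$ and $m\geq 3$, then the identity of $P^{m+1}(q)$ has order $q$; see \cite{Neisendorfer}. Modules are left modules.

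In the first section we single out a class of homotopy elements, which we call negligible, and associate a finite complex to a finitely presented module. We then prove that an invariant vector composed with a negligible element is a Gottlieb element of this complex.

In the second section we write down the module, collect the negligible elements supplied by classical homotopy theory, and deduce the main result, Theorem~\ref{main}.

\section{Construction of Gottlieb elements from invariant vectors}\label{construction}

Throughout this section $T=\Sigma T'$ is the suspension of a finite pointed CW complex, $k\geq 2$ is an integer, and $A=T\wedge S^k$. In the applications $T$ will be $S^2$ or $P^3(q)$.

\subsection{Preliminaries on negligible elements}

\begin{definition}\label{negligible}
An element $\alpha\in\pi_n(A)$, $n\geq 2$, is \emph{negligible} (with respect to $T$) if it has the following two properties.
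\begin{enumerate}
\item[(N1)] It is represented by a composite $\beta\circ\Sigma f$, where $\beta\colon S^l\to A$ is a pointed map and $f\colon S^{n-1}\to S^{l-1}$ is a pointed map for which
\[
f\wedge\id_T\colon S^{n-1}\wedge T\to S^{l-1}\wedge T
\]
is null-homotopic.
\item[(N2)] For every pointed map $a\colon A\to Z$ the homomorphism
\[
\alpha^*\colon \pi_1\bigl(\Map(A,Z),a\bigr)\to\pi_1\bigl(\Map(S^n,Z),a\alpha\bigr)
\]
is trivial.
\end{enumerate}
\end{definition}

Homotopic representatives of $\alpha$ induce homotopic maps of function spaces, so (N2) does not depend on the representative.

\begin{proposition}\label{sources}
Let $m=k+2\geq 4$.
\begin{enumerate}
\item If $\alpha\in\pi_n(S^m)$ is a suspension and $\Sigma\alpha=0$, then $\alpha$ is negligible with respect to $T=S^2$.
\item If $q>1$ is odd or divisible by $4$ and $\beta\in\pi_n(P^{m+1}(q))$, then $q\beta$ is negligible with respect to $T=P^3(q)$.
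\end{enumerate}
\end{proposition}

\begin{proof}
We start with an observation. For any pointed map $f\colon S^{n-1}\to S^{l-1}$, the map $(\Sigma f)^*\colon\Omega^lZ\to\Omega^nZ$ is obtained by looping $f^*$. Translation in these loop spaces therefore identifies the effect of $(\Sigma f)^*$ on fundamental groups, at an arbitrary base point, with its effect at the constant map, which is
\begin{equation}\label{double}
(\Sigma^2f)^*\colon\pi_{l+1}(Z)\to\pi_{n+1}(Z).
\end{equation}

(1) Write $\alpha=\Sigma f$ and take $\beta=\id$. Up to a permutation of coordinates $f\wedge\id_{S^2}$ is $\Sigma^2f=\Sigma\alpha$, which is null. This gives (N1), and (N2) follows from \eqref{double}.

(2) Let $f\colon S^{n-1}\to S^{n-1}$ have degree $q$, so that $q\beta=\beta\circ\Sigma f$. The map $f\wedge\id_T$ is $q$ times the identity of $P^{n+2}(q)$, hence null, and (N1) holds. Since $A$ is a suspension, $\Map(A,Z)$ is a loop space, and its fundamental group at any base point is isomorphic to $[\Sigma A,Z]$. This group is annihilated by $q$, because the identity of $\Sigma A=P^{m+2}(q)$ has order $q$. So is its image under the homomorphism $\beta^*$. By \eqref{double} the homomorphism $(\Sigma f)^*$ is multiplication by $q$, so $(\Sigma f)^*\beta^*$ is trivial.
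\end{proof}

Property (N1) will be used through the following equivariant version of the extension criterion of \cite{Arkowitz}.

\begin{proposition}\label{extension}
Let $G$ be a discrete group, let $W$ be a pointed $G$-CW complex, and let $f\colon S^{n-1}\to S^{l-1}$ be a pointed map such that $f\wedge\id_T$ is null-homotopic. Let $G$ act trivially on $T$ and on the spheres. Then there is a $G$-map
\[
\kappa\colon S^n\times(T\wedge W)\to S^l\vee(T\wedge W)
\]
whose restriction to $S^n\vee(T\wedge W)$ is $\Sigma f\vee\id$.
\end{proposition}

\begin{proof}
Put $V=T'\wedge W$, so that $T\wedge W=\Sigma V$. For a sphere $U$ let
\[
J(U)=(CU\times V)\cup(U\times CV)\subset CU\times CV.
\]
The space $\Sigma U\times\Sigma V$ is obtained from $\Sigma U\vee\Sigma V$ by attaching $CU\times CV$ along the restriction $w_U\colon J(U)\to\Sigma U\vee\Sigma V$ of the quotient map. The inclusion of $J(U)$ in $CU\times CV$ is a $G$-cofibration. Hence it is enough to show that $(\Sigma f\vee\id)\circ w_{S^{n-1}}$ is $G$-homotopic to the constant map. By naturality this composite equals $w_{S^{l-1}}\circ J(f)$, where $J(f)$ is the restriction of $Cf\times\id$.

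The subcomplex $CU\vee CV$ of $J(U)$ is $G$-contractible. Collapsing it gives a $G$-homotopy equivalence
\[
J(U)\to(CU\wedge V)\cup_{U\wedge V}(U\wedge CV)\cong\Sigma(U\wedge V)\cong U\wedge T\wedge W,
\]
which is natural in $U$. Under it $J(f)$ corresponds to $f\wedge\id_T\wedge\id_W$. Smashing a null-homotopy of $f\wedge\id_T$ with $W$ shows that the latter map is $G$-null-homotopic, and therefore so is $J(f)$.
\end{proof}

\subsection{Construction of the complex}\label{complex}
Let $B$ be a finite aspherical $2$-complex with one vertex, and let $L$ be its $1$-skeleton. Put $\pi=\pi_1(B)$ and $G=\pi_1(L)$, so that $G$ is a free group mapping onto $\pi$. The universal covers $\widetilde L$ and $\widetilde B$ are contractible. The inclusion $L\subset B$ lifts to a map $c\colon\widetilde L\to\widetilde B$ which preserves the base vertices and is equivariant with respect to $G\to\pi$. Its image is the $1$-skeleton $\widetilde B^{(1)}$. We denote the base vertex of $\widetilde B$ by $b_0$.

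Let $M$ be a $\Z\pi$-module with a presentation by $d$ generators and finitely many relations $r_j\in(\Z\pi)^d$. Lift each $r_j$ to an element $\hat r_j\in(\Z G)^d$. Since $k\geq2$, the $k$-th homotopy group of a wedge of $d$ copies of $G_+\wedge S^k$ is $(\Z G)^d$. Attach to this wedge one free $G$-orbit of $(k+1)$-cells along each $\hat r_j$, and call the resulting pointed $G$-complex $\widehat W$. Let $W$ be the orbit space of $\widehat W$ under the kernel of $G\to\pi$. It is a pointed $\pi$-complex, free away from the base point, with the same orbits of cells as $\widehat W$, and
\[
\pi_k(W)=M
\]
as a $\Z\pi$-module.

Put $\widehat Y=T\wedge\widehat W$ and $Y=T\wedge W$, and let $\pr\colon\widehat Y\to Y$ be the projection. We shall need two models of the same homotopy type:
\[
X=\widetilde B\times_\pi Y,\qquad
\widehat X=\bigl(\widetilde L\times_G\widehat Y\bigr)\cup_L B.
\]
In the second formula $L$ is identified with the subspace $\widetilde L\times_G\{*\}$. They are related by the map $h\colon\widehat X\to X$ given by
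\[
h[e,y]=[c(e),\pr(y)],\qquad h[b]=[b,*],
\]
where $e\in\widetilde L$, $y\in\widehat Y$, $b\in\widetilde B$, and brackets denote orbits.

\begin{proposition}\label{finite}
The map $h$ is a homotopy equivalence. The space $X$ is homotopy equivalent to a finite complex, obtained from $B$ by attaching one $i$-cell for each orbit of $i$-cells of $Y$ other than the base point. Moreover $\pi_1(X)\cong\pi$, and the map $Y\to X$, $y\mapsto[b_0,y]$, is an isomorphism on $\pi_n$ for $n\geq2$.
\end{proposition}

\begin{proof}
Filter $\widehat X$ and $X$ by means of the skeleta of $\widehat Y$ and $Y$. Both filtrations start with $B$, on which $h$ is the identity. An orbit of $i$-cells contributes to $\widehat X$ a copy of $\widetilde L\times D^i$ attached along $\widetilde L\times S^{i-1}$, and to $X$ a copy of $\widetilde B\times D^i$ attached along $\widetilde B\times S^{i-1}$. On these pieces $h$ is $c\times\id$. Since $\widetilde L$ and $\widetilde B$ are contractible, the first two assertions follow from the gluing lemma for homotopy equivalences, by induction over the finitely many orbits.

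The projection $X\to B$ is a fibre bundle with simply connected fibre $Y$ and aspherical base. Its exact homotopy sequence gives the last assertion.
\end{proof}

\subsection{The Gottlieb property}
We identify $\pi_n(Y)$ with $\pi_n(X)$ for $n\geq 2$. A vector $v\in M=\pi_k(W)$ determines, up to homotopy, a map
\[
a_v=\id_T\wedge v\colon A\to Y.
\]

\begin{proposition}\label{gottlieb}
If $v\in M$ is fixed by $\pi$ and $\alpha\in\pi_n(A)$ is negligible, then $a_v\circ\alpha\in G_n(X)$.
\end{proposition}

\begin{proof}
Represent $\alpha$ by a map $\beta\circ\Sigma f$ as in (N1), denoted again by $\alpha$.

The graph $\widetilde B^{(1)}$ has one free orbit of vertices. Each of its orbits of edges is free and contains an edge from $b_0$ to $gb_0$ for some $g\in\pi$. As $gv=v$, the maps $a_v$ and $g\circ a_v$ are homotopic as pointed maps. Choosing one such homotopy for each orbit of edges, we obtain a $\pi$-map
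\[
\varphi\colon\widetilde B^{(1)}\to\Map(A,Y),\qquad b\mapsto\varphi_b,\qquad \varphi_{b_0}=a_v.
\]
By (N2), the map $b\mapsto\varphi_b\circ\alpha$ sends the attaching loop of each $2$-cell of $\widetilde B$ to a null-homotopic loop in $\Map(S^n,Y)$. Extend it over one $2$-cell in each orbit, and then equivariantly. The result is a $\pi$-map
\[
\sigma\colon\widetilde B\to\Map(S^n,Y),\qquad
\sigma_b=\varphi_b\circ\alpha\ \text{ for } b\in\widetilde B^{(1)}.
\]

Next, Proposition~\ref{extension} provides a $G$-map $\kappa\colon S^n\times\widehat Y\to S^l\vee\widehat Y$ extending $\Sigma f\vee\id$. For $e\in\widetilde L$ let
\[
\psi_e=(\varphi_{c(e)}\circ\beta,\ \pr)\colon S^l\vee\widehat Y\to Y.
\]
These maps depend continuously on $e$. They satisfy $\psi_{ge}(gw)=g\psi_e(w)$ for $g\in G$, because $\varphi$, $c$ and $\pr$ are equivariant and $G$ acts trivially on $S^l$. Consequently the formulas
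\[
\mu(z,[e,y])=\bigl[c(e),\psi_e(\kappa(z,y))\bigr],\qquad
\mu(z,[b])=\bigl[b,\sigma_b(z)\bigr]
\]
define maps to $X$ from $S^n\times(\widetilde L\times_G\widehat Y)$ and from $S^n\times B$. They agree on $S^n\times L$, since
\[
\psi_e(\kappa(z,*))=\varphi_{c(e)}\bigl(\beta(\Sigma f(z))\bigr)=\sigma_{c(e)}(z).
\]
Thus we have a map $\mu\colon S^n\times\widehat X\to X$.

Since $\kappa(*,y)=y$ and $\sigma_b(*)=*$, the restriction of $\mu$ to $\{*\}\times\widehat X$ is $h$. Its restriction to $S^n\times\{[b_0]\}$ is $z\mapsto[b_0,a_v\alpha(z)]$. Let $h'$ be a pointed homotopy inverse of $h$, which exists by Proposition~\ref{finite}. The restriction of $\mu\circ(\id\times h')$ to $S^n\vee X$ is homotopic to $(a_v\alpha,\id_X)$. By the homotopy extension property the latter map extends over $S^n\times X$.
\end{proof}

\begin{remark}
We did not extend $\varphi$ itself over the $2$-cells, so the formula involving $\kappa$ is available only over the graph $L$. This is the reason for the second model. In $\widehat X$ all the cells coming from the module lie over $L$, and no cell requires (N1) and (N2) to be used in succession.
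\end{remark}

\section{Application: A finite complex with Gottlieb groups that are not finitely generated}\label{application}

To apply Proposition~\ref{gottlieb} we need a non-zero negligible element and a finitely presented module with many invariant vectors. We begin with the former. As usual, $\iota_m$ is the identity of $S^m$ and $\eta_m$ generates $\pi_{m+1}(S^m)$.

\begin{definition}
An integer $n$ is \emph{admissible} if $\pi_n(T\wedge S^k)$ contains a non-zero negligible element for some $T$ and $k$ as in Section~\ref{construction}.
\end{definition}

\begin{example}\label{whitehead}
Whitehead products suspend to zero. For $m\geq 4$ and $n\leq 2m$, the EHP sequence \cite[Chapter~XII]{Whitehead} shows that an element of $\pi_n(S^m)$ with trivial Hopf invariant is a suspension. By Proposition~\ref{sources}(1), a Whitehead product in this range with trivial Hopf invariant is negligible.
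\begin{enumerate}
\item[(a)] Let $m\geq5$ be odd, $m\neq7$. The element $[\iota_m,\iota_m]\in\pi_{2m-1}(S^m)$ has Hopf invariant zero, and it is non-zero by Adams's theorem \cite{Adams}. Hence $2m-1$ is admissible.
\item[(b)] Let $m\geq4$ be even, $m\neq6$. The element
\[
[\iota_m,\eta_m]=[\iota_m,\iota_m]\circ\eta_{2m-1}\in\pi_{2m}(S^m)
\]
has Hopf invariant $2\eta_{2m-1}=0$. It is known that $[\iota_m,\eta_m]$ vanishes only when $m\equiv3\pmod4$ or $m=2,6$, and has order two otherwise \cite{Mahowald,GM}. Hence $2m$ is admissible. For $m=4$ this is the element $\Sigma(\nu'\circ\eta_6)$ of $\pi_8(S^4)$ \cite[Chapter~V]{Toda}.
\end{enumerate}
\end{example}

\begin{example}\label{odd}
Let $p$ be an odd prime and $j\geq2$. After localization at $p$, the double suspension fits into an exact sequence
\[
\pi_{2pj}(S^{2j+1})\xrightarrow{H_p}\Z/p\longrightarrow
\pi_{2pj-3}(S^{2j-1})\xrightarrow{\Sigma^2}\pi_{2pj-1}(S^{2j+1}),
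\]
where $H_p$ is the mod $p$ Hopf invariant \cite[Chapter~XIII]{Toda}. As $j\geq2$, we have $H_p=0$ \cite{Liulevicius,SY}. So there is an element $\gamma\in\pi_{2pj-3}(S^{2j-1})$ of order $p$ with $\Sigma^2\gamma=0$. By Serre's splitting of $\Omega S^{2j}$ at odd primes, suspension is injective on the $p$-torsion of $\pi_*(S^{2j-1})$. Thus $\Sigma\gamma\in\pi_{2pj-2}(S^{2j})$ has order $p$, and it is negligible by Proposition~\ref{sources}(1). Hence $2pj-2$ is admissible.
\end{example}

\begin{example}\label{moore}
By Proposition~\ref{sources}(2), an element $\beta\in\pi_n(P^{m+1}(q))$ with $q\beta\neq0$ makes $n$ admissible, provided that $m\geq4$ and that $q$ is odd or divisible by $4$.
\begin{enumerate}
\item[(a)] For an odd prime $p$, the group $\pi_{2pj-1}(P^{2j+1}(p^r))$ contains an element of order $p^{r+1}$. This is a theorem of F.~Cohen, J.~Moore and J.~Neisendorfer \cite{CMN}; see \cite{Neisendorfer} for an account which includes $p=3$. Taking $r=2$, we find that $2pj-1$ is admissible for all $j\geq2$.
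\item[(b)] Let $m=4$ or $8$, let $\theta\in\pi_{2m-1}(S^m)$ have Hopf invariant one, and let $i\colon S^m\to P^{m+1}(4)$ be the inclusion. We claim that $4(i\circ\theta)\neq0$. Otherwise $i$ extends to a map $g\colon K\to P^{m+1}(4)$, where $K=S^m\cup_{4\theta}e^{2m}$. Let $x$ generate $H^m(K;\Z)$. Its reduction mod $4$ is $g^*u$ for some $u\in H^m(P^{m+1}(4);\Z/4)$. The Pontryagin square of $u$ vanishes for dimensional reasons. On the other hand, the Pontryagin square of $g^*u$ is the reduction of $x^2$ mod $8$, which is four times a generator of $H^{2m}(K;\Z/8)\cong\Z/8$. This contradicts naturality. Hence $7$ and $15$ are admissible.
\end{enumerate}
\end{example}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item There is a connected CW complex $X$ of dimension $5$, with $15$ cells and with $\pi_1(X)\cong F_2\times F_2$, such that $G_8(X)$ contains an infinite elementary abelian $2$-group and $G_{4p-2}(X)$ contains an infinite elementary abelian $p$-group for every odd prime $p$.
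\item Let $n\geq7$ be an integer different from $12$, $13$, $14$ and from the numbers $2^e-2$ and $2^e-1$ with $e\geq5$. Then there is a connected finite CW complex whose $n$-th Gottlieb group is not finitely generated.
\end{enumerate}
\end{theorem}

From now on $\pi=F\times F'$, where $F$ is free on $s,t$ and $F'$ is free on $s',t'$.

\begin{lemma}\label{module}
Let $M$ be the $\Z\pi$-module with one generator $u$ and the five relations
\begin{gather*}
tu=t'u,\\
(s-1)(s-1)u=(t-1)(s-1)u=0,\\
(s'-1)(s'-1)u=(t'-1)(s'-1)u=0.
\end{gather*}
Then the vectors $v_i=(s-1)(s'-1)t^iu$, $i\geq0$, are fixed by $\pi$. Moreover, there are homomorphisms of abelian groups $\lambda_j\colon M\to\Z$, $j\geq 0$, with $\lambda_j(v_i)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Since $t$ and $t'$ commute, the first relation implies by induction that $t^iu=(t')^iu$. So $v_i$ can be written in two ways:
\[
v_i=(s-1)t^i\cdot(s'-1)u=(s'-1)(t')^i\cdot(s-1)u.
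\]
The last two relations say that $(s'-1)u$ is fixed by $F'$. The element $(s-1)t^i\in\Z F$ commutes with $F'$, so the first expression shows that $F'$ fixes $v_i$. In the same way the second expression shows that $F$ fixes $v_i$.

To separate these vectors, let $R=\Z[\tau,\tau^{-1}]$ and let $N$ be the free $R$-module with basis $e_0,e_1$. Let $F$ act on $N$ by the $R$-linear automorphisms
\[
se_0=e_0,\quad se_1=e_1+e_0,\qquad te_0=e_0,\quad te_1=\tau e_1,
\]
and let $F'$ act by the same formulas. Then $\pi$ acts on $N\otimes_RN$, with $F$ acting on the first factor and $F'$ on the second.

The vector $e_1\otimes e_1$ satisfies the five relations. Indeed, both $t$ and $t'$ multiply it by $\tau$, the vector $(s-1)(e_1\otimes e_1)=e_0\otimes e_1$ is fixed by $F$, and $(s'-1)(e_1\otimes e_1)=e_1\otimes e_0$ is fixed by $F'$. Hence $u\mapsto e_1\otimes e_1$ defines a homomorphism $M\to N\otimes_RN$, and it sends $v_i$ to $\tau^ie_0\otimes e_0$. Define $\lambda_j$ to be this homomorphism followed by the coefficient of $\tau^je_0\otimes e_0$ with respect to the $\Z$-basis $\{\tau^ie_a\otimes e_b\}$.
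\end{proof}

\begin{lemma}\label{degrees}
Every integer $n$ allowed in Theorem~\ref{main}(2) is admissible.
\end{lemma}

\begin{proof}
Suppose that $n=2a-1$ is odd, so that $a\geq4$. If $a$ is odd, then $a\neq7$ because $n\neq 13$, and Example~\ref{whitehead}(a) applies with $m=a$. If $a$ is even and not a power of two, then $a=pj$ with $p$ an odd prime and $j\geq2$, and Example~\ref{moore}(a) applies. The only powers of two allowed are $a=4$ and $a=8$, and these are covered by Example~\ref{moore}(b).

Suppose that $n=2a-2$ is even, so that $a\geq5$. If $a$ is odd, then $m=a-1$ is even and at least $4$, and $m\neq6$ because $n\neq 12$; so Example~\ref{whitehead}(b) applies. If $a$ is even, then by hypothesis it is not a power of two. Hence $a=pj$ with $p$ an odd prime and $j\geq2$, and Example~\ref{odd} applies.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
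Let $B=(S^1\vee S^1)\times(S^1\vee S^1)$. It is an aspherical $2$-complex with one vertex, four edges and four $2$-cells, and its fundamental group is $\pi$. Given $T$ and $k$, let $W$, $Y$ and $X$ be the spaces constructed in Subsection~\ref{complex} from $B$ and the presentation of Lemma~\ref{module}. By Proposition~\ref{finite}, $X$ is homotopy equivalent to a finite complex, and this complex has the same Gottlieb groups as $X$.

Let $\alpha\in\pi_n(T\wedge S^k)$ be negligible. By Lemma~\ref{module} and Proposition~\ref{gottlieb}, the elements
\[
x_i=(\id_T\wedge v_i)\circ\alpha\in\pi_n(Y)=\pi_n(X),\qquad i\geq0,
\]
belong to $G_n(X)$. We claim that they generate the direct sum of infinitely many copies of the cyclic group $\langle\alpha\rangle$.

The $k$-skeleton of $W$ is a wedge of $k$-spheres indexed by $\pi$. Map the sphere indexed by $g$ to $S^k$ with degree $\lambda_j(gu)$. The attaching map of every $(k+1)$-cell represents zero in $M$, so its composite with this map has degree zero. We therefore obtain a pointed, non-equivariant map $\rho_j\colon W\to S^k$ which induces $\lambda_j$ on $\pi_k$. The composite $\rho_j\circ v_i$ is homotopic to the identity if $i=j$, and is null-homotopic otherwise. Hence
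\[
(\id_T\wedge\rho_j)_*(x_i)=\delta_{ij}\,\alpha .
\]
Each $x_i$ is the image of $\alpha$ under a homomorphism, so its order divides that of $\alpha$. Together with the last formula this proves the claim. In particular, if $\alpha\neq0$, then the abelian group $G_n(X)$ is not finitely generated. Part (2) now follows from Lemma~\ref{degrees}.

For part (1) take $T=S^2$ and $k=2$, so that $T\wedge S^k=S^4$. The complex $Y$ has one orbit of $4$-cells and five orbits of $5$-cells. By Proposition~\ref{finite}, $X$ is homotopy equivalent to a $5$-dimensional complex with $9+1+5=15$ cells and with fundamental group $\pi$. This complex does not depend on $\alpha$. Example~\ref{whitehead}(b) with $m=4$ gives a negligible element of order $2$ in $\pi_8(S^4)$. Example~\ref{odd} with $j=2$ gives a negligible element of order $p$ in $\pi_{4p-2}(S^4)$ for every odd prime $p$. Applying the claim to these elements completes the proof.
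\end{proof}

\end{document}
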